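\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={5.9in,8.4in},centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cau}{\mathrm{cau}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\subjclass[2020]{37C83, 37E40, 37J40}
\keywords{billiard map, rational caustic, Lazutkin parameter, Peierls barrier}
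\title{Optimal density of convex billiards with rational caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast convex billiard tables with a caustic of rotation number $1/q$ become dense. The optimal rate is $q^{-(m-l)}$ for $C^m$ tables in the $C^l$ norm, $l\le m-1$, and $q^{-3}e^{-2\pi(\sigma-\sigma')q}$ for analytic tables whose width of analyticity shrinks from $\sigma$ to $\sigma'$. The upper bounds extend to every small rotation number, rational or not. For each fixed smooth table we also find the exact asymptotics of the distance in terms of the Peierls barrier.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{table} we mean a counterclockwise $C^2$ embedding $r\colon\T=\R/\Z\to\R^2$ with positive curvature $\kappa$. We write
\[
\dot r=e^{a}\,\bt(\psi),\quad \dot\psi=e^{b},\quad
\bt(\psi)=(\cos\psi,\sin\psi),\quad \bn(\psi)=(-\sin\psi,\cos\psi),
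\]
so that $\kappa=e^{b-a}$. In the smooth case we assume, for some $D>1$,
\begin{equation}\label{A1}
|\dot r|\ge D^{-1},\qquad \kappa\ge D^{-1},\qquad \|r\|_{C^m}\le D, \tag{A1}
\end{equation}
where $C^m$ is the H\"older class if $m$ is not an integer. Let $\|f\|_\sigma$ be the supremum of $|f|$ on $\T_\sigma=\{|\Im\theta|<\sigma\}/\Z$, or on $\T$ if $\sigma=0$, and let $\|f\|_{\sigma,1}=\max(\|f\|_\sigma,\|f'\|_\sigma)$. In the analytic case we assume that $a,b$ are holomorphic on $\T_\sigma$ and
\begin{equation}\label{A2}
a+2b=\mathrm{const},\qquad \|a\|_{\sigma,1},\ \|b\|_{\sigma,1}\le D. \tag{A2}
\end{equation}
The first condition says that the parameter is Lazutkin's (\cite{Laz}). In this parameter every analytic table satisfies \eqref{A2} for some $\sigma$ and $D$.

For $0<\alpha<\frac12$, we say that $r$ has a \emph{caustic of rotation number $\alpha$}, and write $r\in\cC_\alpha$, if there is a homeomorphism $u$ of $\R$ with $u(\theta+1)=u(\theta)+1$ such that the points $r(u(\theta+j\alpha))$, $j\in\Z$, form a billiard trajectory for every $\theta$. For rational $\alpha$ this means an invariant circle of periodic points.

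Baryshnikov and Zharnitsky (\cite{BZ}) constructed infinite dimensional families of tables with a given rational caustic. Such caustics are easily destroyed (\cite{RR}, \cite{FS}), in contrast with the Diophantine ones of \cite{Laz}. For analytic tables, Mart\'in, Ram\'irez-Ros and Tamarit-Sariol (\cite{MRT1}) showed that the lengths of orbits of rotation number $1/q$ differ by exponentially small amounts, and in \cite{MRT2} they compared the exponent numerically with the width of analyticity in Lazutkin's parameter. Kaloshin and Zhang (\cite{KZ}) proved that the sets $\cC_{1/q}$ become dense. Their rate is $Ce^{-q/C}$ in the analytic case, with an unspecified $C$ and on a strip eight times thinner. In the smooth case it is $Cq^{-(m-l)/7}$ in the $C^l$ norm, for $m>4$ and $3<l<m$. They note that these estimates are not optimal, and raise the question of how the first depends on the loss of width.

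We obtain the optimal form of both estimates, and remove the restriction to $\alpha=1/q$.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item Let $0\le\sigma'<\sigma$. There is $C>1$ depending only on $D,\sigma,\sigma'$ such that for every $r$ satisfying \eqref{A2} and every real $0<\alpha<C^{-1}$, there is an analytic table $r_\cau\in\cC_\alpha$ with
\[
\|r-r_\cau\|_{\sigma'}\le C\alpha^3e^{-2\pi(\sigma-\sigma')/\alpha}.
\]
\item Let $m\ge2$. There is $C>1$ depending only on $D,m$ such that for every $r$ satisfying \eqref{A1} and every real $0<\alpha<C^{-1}$, there is an analytic table $r_\cau\in\cC_\alpha$ with
\[
\|r-r_\cau\|_{C^l}\le C\alpha^{m-l}\qquad\text{for all }0\le l\le m.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:lower}
\begin{enumerate}
\item Let $0\le\sigma'<\sigma$. There are $D,c>0$ such that for every large $q$, some table $r$ satisfying \eqref{A2} has
\[
\|r-\tilde r\|_{\sigma'}\ge cq^{-3}e^{-2\pi(\sigma-\sigma')q}\qquad\text{for all }\tilde r\in\cC_{1/q}.
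\]
\item Let $m\ge2$ and $0\le l\le m-1$. There are $D,c>0$ such that for every large $q$, some table $r$ satisfying \eqref{A1} has
\[
\|r-\tilde r\|_{C^l}\ge cq^{-(m-l)}\qquad\text{for all }\tilde r\in\cC_{1/q}.
\]
\end{enumerate}
\end{thm}

These two theorems describe the worst table in a class. For an individual table $r$, let $d_q$ be the infimum of the Hausdorff distances from $r(\T)$ to the curves $\tilde r(\T)$, $\tilde r\in\cC_{1/q}$. Let $\Lambda_q(x)$ be the largest perimeter of a convex inscribed $q$-gon with a vertex at $r(x)$. Then $\Delta_q=\max\Lambda_q-\min\Lambda_q$ is the height of the Peierls barrier, a close relative of Mather's $\Delta W_{1/q}$ (\cite{Ma}). It turns out to be the only obstruction.

\begin{thm}\label{thm:exact}
For every $C^\infty$ table there is $C$ such that for all large $q$,
\[
\frac{\Delta_q}{4\pi}\le d_q\le\Bigl(1+\frac{C}{q^2}\Bigr)\frac{\Delta_q}{4\pi}.
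\]
\end{thm}

\begin{rmk}
Theorem~\ref{thm:main} covers every small $p/q$ and every small Liouville number. The conjugacy $u$ it produces is analytic, and the trajectories envelop an analytic strictly convex curve. Theorem~\ref{thm:lower} covers all integers $0\le l<m$ with $m\ge2$. We do not claim optimality in the fractional range $m-1<l<m$, nor for an individual $\alpha$ not of the form $1/q$.
\end{rmk}

We use the Lagrangian formulation of Levi and Moser (\cite{LM}), as in \cite{KZ}. For a curve $z$ put $L(x,t)=|z(t)-z(x)|$ and
\[
E(z)(\theta)=\partial_2L(\theta-\alpha,\theta)+\partial_1L(\theta,\theta+\alpha).
\]
If $E(r\circ u)=0$ for a diffeomorphism $u$, then $r\in\cC_\alpha$. In \cite{KZ} the exactly resonant modes of $E$ are removed by deforming the curve, and the others by changing $u$ in a KAM iteration.

We divide the modes differently. Put $\xi=2\pi k\alpha$, where $k$ is the frequency. To leading order, a change of parameter and a normal deformation act on a primitive of $E$ through the symbols
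\begin{equation}\label{eq:AB}
A(\xi)=\frac{6(1-\cos\xi)}{\xi^2},\qquad B(\xi)=12\Bigl(\frac{\sin\xi}{\xi}-1\Bigr).
\end{equation}
These have no common real zero. We use $A$ below the first resonance and $B$ everywhere else. No small divisors appear, and a fixed point theorem replaces the normal forms and the iteration. The deformation contains only frequencies of order $1/\alpha$ or higher, and this gives the rates.

Section~\ref{sec:comp} contains the basic formulas, with one computation left to the appendix. The fixed point argument is in Section~\ref{sec:fix}, and higher derivatives are estimated in Section~\ref{sec:smooth}. In Section~\ref{sec:analytic} we obtain the sharp analytic estimate and prove Theorem~\ref{thm:main}. Theorems~\ref{thm:lower} and~\ref{thm:exact} are proved in Sections~\ref{sec:lower} and~\ref{sec:exact}.

\section{Basic computations}\label{sec:comp}

We write $f^\pm=f(\cdot\pm\alpha)$, $\nabla f=f^+-f$, $\nabla^-f=f-f^-$, and
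\[
\|f\|^*_\sigma=\max(\|f\|_\sigma,\alpha\|f'\|_\sigma).
\]
Holomorphic functions on strips are real on the real axis. Lengths and scalar products of chords and tangent vectors are continued analytically. With $\be=\nabla z/|\nabla z|$ we have
\[
E(z)=\langle\be^--\be,\dot z\rangle,\qquad
L_{12}:=\partial_1\partial_2L(\theta,\theta+\alpha)=-\frac{\det(\be,\dot z)\det(\be,\dot z^+)}{|\nabla z|}.
\]
The following function is modelled on Lazutkin's invariant of a caustic:
\[
J(z)(\theta)=L(\theta,\theta+\alpha)-\int_\theta^{\theta+\alpha}\partial_2L(t-\alpha,t)\,dt.
\]

\begin{lem}\label{lem:ML}
We have $J(z)'=E(z)$, and (\cite{LM})
\begin{equation}\label{eq:ML}
DE(z)(w\dot z)=\nabla^-(L_{12}\nabla w)+(wE(z))'.
\end{equation}
\end{lem}
\begin{proof}
The first identity follows by differentiation. For the second, note that
\[
E(z\circ u)/u'=\partial_2L(u^-,u)+\partial_1L(u,u^+).
\]
The derivative of the right side at $u=\id$ has the form $w\mapsto L_{12}^-w^-+L_{12}w^++fw$. Taking $w=1$ gives $f=E(z)'-L_{12}-L_{12}^-$.
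\end{proof}

We now magnify the curve at scale $\alpha$. A \emph{frame} is a triple $(s,\lambda,\psi_0)\in\C^3$ with $s\lambda\ne0$. In this frame the vector $s\bigl(X\bt(\psi_0)+\lambda Y\bn(\psi_0)\bigr)$ has coordinates $(X,Y)$. The \emph{window} of $z$ at $\theta$ is the function $W(t)$, $t\in[-1,1]$, giving the coordinates of $\dot z(\theta+\alpha t)$. The model window is that of a parabola, $W_*(t)=(1,t)$.

\begin{lem}\label{lem:window}
There are bounded holomorphic functions $\cJ,\cE$, independent of $\alpha$, on a ball around $(0,W_*)$ in $\C\times C([-1,1],\C^2)$, with the following properties.
\begin{enumerate}
\item $\cJ(0,W_*)=1$ and $\cE(0,W_*)=0$. If $z$ has window $W$ at $\theta$ and $(\lambda,W)$ is in the ball, then
\[
J(z)(\theta)=\frac{\alpha s\lambda^2}{12}\cJ(\lambda,W),\qquad
\alpha E(z)(\theta)=\frac{\alpha s\lambda^2}{12}\cE(\lambda,W).
\]
\item Let $V,y\in C^1[-1,1]$, $V(0)=0$, and $W_1=(V',(tV)'+y')$. At $(0,W_*)$,
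\begin{align*}
D\cJ\cdot W_1&=3\int_{-1}^1(1-|t|)V'\,dt+6\int_{-1}^1y\,dt-12y(0),\\
D\cE\cdot W_1&=3\bigl(V(1)+V(-1)\bigr)+6\bigl(y(1)-y(-1)\bigr)-12y'(0).
\end{align*}
\item If $(\lambda,W)$ is at a small distance $\delta$ from $(0,W_*)$, then
\[
L_{12}=\frac{s\lambda^2}{4\alpha}(1+O(\delta)),\qquad
\frac{\det(\nabla z,\nabla\dot z)}{|\nabla z|^2}=\frac\lambda\alpha(1+O(\delta)).
\]
\end{enumerate}
\end{lem}
The proof is in the appendix. By Cauchy's estimates, each derivative of $\cJ$ and $\cE$ is bounded on the ball of half the radius, where we always work.

Let $r$ be a table with $a,b$ holomorphic on $\T_\sigma$. Put
\[
\eta=\alpha\max\bigl(\|\dot a\|_\sigma,\|\dot b\|_\sigma,\|e^b\|_\sigma\bigr),\qquad \nu=e^{a+b}\,\bn(\psi).
\]
The \emph{frame of $r$ at $x$} is $s=e^{a(x)}$, $\lambda=\alpha e^{b(x)}$, $\psi_0=\psi(x)$. Let $\tau$ be complex, with $|\tau|\le2$ and $x,x+\alpha\tau\in\T_\sigma$. In this frame $\dot r(x+\alpha\tau)$ and $\alpha\nu(x+\alpha\tau)$ have coordinates
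\begin{equation}\label{eq:RS}
R(x,\tau)=e^{\hat a}\Bigl(\cos\lambda\phi,\frac{\sin\lambda\phi}{\lambda}\Bigr),\qquad
S(x,\tau)=e^{\hat a+\hat b}(-\lambda\sin\lambda\phi,\cos\lambda\phi),
\end{equation}
where $\hat a=a(x+\alpha\tau)-a(x)$, $\hat b=b(x+\alpha\tau)-b(x)$ and $\phi=\int_0^\tau e^{\hat b}$. For small $\eta$ this gives, with absolute constants,
\begin{equation}\label{eq:RSest}
R-(1,\tau),\quad \partial_\tau R-(0,1),\quad S-(0,1),\quad \partial_\tau S\ =\ O(\eta).
\end{equation}
In particular, by Lemma~\ref{lem:window},
\begin{equation}\label{eq:Jr}
J(r)=\tfrac1{12}\alpha^3e^{a+2b}(1+O(\eta)),\qquad \alpha E(r)=\alpha^3e^{a+2b}O(\eta).
\end{equation}
We say that $r$ has \emph{defect at most $\eps$} on $\T_\sigma$ if $\|J(r)/J_0-1\|^*_\sigma\le\eps$ for some constant $J_0>0$. By \eqref{eq:Jr}, a table in Lazutkin's parameter has defect $O(\eta)$.

\section{Schauder-type correction}\label{sec:fix}

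Fix an even $\chi\in C_c^\infty(-2\pi,2\pi)$ equal to $1$ on $[-\frac{3\pi}2,\frac{3\pi}2]$. With $A,B$ from \eqref{eq:AB}, put
\[
P=\chi/A,\qquad Q=(1-\chi)/B,\qquad\text{so that}\quad AP+BQ=1.
\]
A symbol such as $P$ acts on periodic functions by multiplying the $k$th Fourier coefficient by $P(2\pi k\alpha)$. The functions $P$, $Q+\frac1{12}$ and $Q(\xi)/\xi^j$, $j\ge1$, belong to $H^1(\R)$, so they are Fourier transforms of integrable functions. Hence $P$, $Q$ and $Q/\xi^j$ act by convolution with measures on $\R$ whose total variation does not depend on $\alpha$. They are bounded in the norms $\|\cdot\|_\sigma$, uniformly in $\alpha$ and $\sigma\ge0$.

\begin{prop}\label{prop:fix}
There are absolute constants $\eta_0,C_0>0$ with the following property. Let $\sigma>0$, and let $r$ have $\eta\le\eta_0$ and defect at most $\eps\le\eta_0$ on $\T_\sigma$. Put $\sigma_1=\sigma/(1+C_0\eps)$. Then there is a holomorphic $g$ of mean zero, with $\|g\|^*_{\sigma_1}\le3\eps$, such that the formulas
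\begin{equation}\label{eq:z}
\begin{gathered}
U=\id+v,\qquad v'=Pg,\qquad \textstyle\int_0^1v=0,\qquad y=Qg,\\
z=r\circ U+\alpha^2y\,(\nu\circ U)
\end{gathered}
\end{equation}
define a table with $E(z)=0$. Its speed and the derivative of its tangent angle are within a factor $2$ of $e^{a\circ U}$ and $e^{b\circ U}$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of holomorphic $g$ of mean zero with $\|g\|^*_{\sigma_1}\le3\eps$. Choose $C_0$ so that $\|Pg\|_{\sigma_1}\le C_0\eps$ on $\mathcal K$. Since $U$ is real on $\R$, we have $|\Im U(\theta)|\le(1+C_0\eps)|\Im\theta|$. Thus \eqref{eq:z} defines $z$ on $\T_{\sigma_1}$ for every $g\in\mathcal K$.

Fix $\theta\in\T_{\sigma_1}$ and put
\[
x=U(\theta),\qquad V(t)=\frac{v(\theta+\alpha t)-v(\theta)}{\alpha},\qquad \tilde y(t)=y(\theta+\alpha t).
\]
Then $U(\theta+\alpha t)=x+\alpha(t+V(t))$, and $V,V',\tilde y,\tilde y'$ are $O(\eps)$. In the frame of $r$ at $x$, the window of $z$ at $\theta$ is
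\begin{equation}\label{eq:W}
W=(1+V')R+\tilde y'S+\tilde y\,(1+V')\,\partial_\tau S,
\end{equation}
with $R,S,\partial_\tau S$ evaluated at $(x,t+V)$. Write $\eps_1=(\eta+\eps)\eps$. By \eqref{eq:RSest},
\[
W=R(x,\cdot)+W_1[g]+O(\eps_1),\qquad W_1[g]=(V',(tV)'+\tilde y').
\]
By Lemma~\ref{lem:window}(2), the derivative of $\cJ$ at $(0,W_*)$ in the direction $W_1[g]$ is $(Av'+By)(\theta)$. That of $\cE$ is $\alpha\frac d{d\theta}$ of the same expression. Therefore
\begin{equation}\label{eq:lin}
D\cJ(0,W_*)\,W_1[g]=g(\theta),\qquad D\cE(0,W_*)\,W_1[g]=\alpha g'(\theta).
\end{equation}
Both $(\lambda,W)$ and $(\lambda,R(x,\cdot))$ are within $O(\eta+\eps)$ of $(0,W_*)$. Also $\alpha s\lambda^2/(12J_0)=1+O(\eta+\eps)$ by \eqref{eq:Jr}. Taylor's formula now gives
\begin{align*}
J(z)(\theta)/J_0&=J(r)(x)/J_0+g(\theta)+O(\eps_1),\\
\alpha E(z)(\theta)/J_0&=\alpha E(r)(x)/J_0+\alpha g'(\theta)+O(\eps_1).
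\end{align*}
Since $J'=E$, the function $G=J(z)/J_0-1-g$ satisfies $\|G\|^*_{\sigma_1}\le\frac32\eps$ if $\eta_0$ is small. Hence
\[
g\longmapsto\int_0^1G\,d\theta-G
\]
maps $\mathcal K$ into itself. This map is continuous for locally uniform convergence, and in that topology the convex set $\mathcal K$ is compact by Montel's theorem. The Schauder--Tychonoff theorem gives a fixed point. For it $J(z)$ is constant, so $E(z)=0$.

It remains to check convexity. The curve $z$ is regular, and $\dot z$ is close to $\dot r\circ U$ in direction and relative size, so $z$ has turning number one. By Lemma~\ref{lem:window}(3), the direction angle $\varphi$ of $\nabla z$ satisfies $\varphi'=e^{b\circ U}(1+O(\eta+\eps))$. The equation $E(z)=0$ says that the tangent angle of $z$ is $(\varphi+\varphi^-)/2$. So $z$ has positive curvature and is a table, with the stated bounds.
\end{proof}

The width $\sigma$ may be arbitrarily small, which gives a real version.

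\begin{cor}\label{cor:fix}
Let $r$ be a $C^3$ table with $\|a\|_{C^1},\|b\|_{C^1}\le D$ and $\|E(r)\|_0\le\eps\alpha^3$, where $\alpha,\eps>0$ are small in terms of $D$. Then there is a table $z$ with $E(z)=0$ and $\|z-r\|_{C^1}\le C\eps$, whose speed and curvature lie in $[C^{-1},C]$. Here $C=C(D)$.
\end{cor}
\begin{proof}
After an arbitrarily small change in $C^3$, we may assume that $r$ is analytic. By \eqref{eq:Jr} and $J'=E$, it has $\eta=O(\alpha)$ and defect $O(\eps)$ on a sufficiently thin strip. Apply Proposition~\ref{prop:fix}.
\end{proof}

\section{Estimates of higher derivatives}\label{sec:smooth}

Fix $\mu\ge0$, let $0<\beta\le1$, and put $\omega_j=\alpha^{-\max(j-\mu,0)}$. Then
\begin{equation}\label{eq:omega}
\omega_0=1,\qquad \omega_i\omega_j\le\omega_{i+j},\qquad \alpha\omega_{j+1}\le\omega_j.
\end{equation}
Call a function $f$ on $\T$ \emph{tame} if $\|f\|_0\le M_0$ and $\|f^{(j)}\|_0\le M_j\beta\omega_j$ for all $j\ge1$, with constants $M_j$ independent of $\alpha,\beta$. Call a diffeomorphism $u$ tame if $\log u'$ is tame. In that case $u^{(j)}=O(\omega_{j-1})$ for $j\ge1$.

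By \eqref{eq:omega} and the Fa\`a di Bruno formula, a smooth function of tame functions is tame, and so is the composition of a tame function with a tame diffeomorphism. Tame diffeomorphisms are closed under composition. They are also closed under inversion, by induction on $j$ in the identity $\log(u^{-1})'=-(\log u')\circ u^{-1}$.

\begin{prop}\label{prop:smooth}
Let $r$ be an analytic table with $a,b$ tame. If $\alpha$ and $\beta\alpha\omega_1$ are small enough, there are an analytic table $\hat r$ and a tame analytic diffeomorphism $u$ with $E(\hat r\circ u)=0$ and
\[
\|\hat r-r\|_{C^j}\le C_j\,\beta\alpha^{\mu+2-j},\qquad j\ge0.
\]
If moreover $a,b=\log2\pi+O(\beta)$, then $\|u-\id\|_{C^1}=O(\beta)$. All constants depend only on $\mu$ and the constants in the hypotheses.
\end{prop}

\begin{proof}
Define $u_0$ by $u_0^{-1}(x)=c\int_0^xe^{(a+2b)/3}$, with $c$ chosen so that $u_0(1)=1$. This diffeomorphism is tame, and $r\circ u_0$ is in Lazutkin's parameter. Under the additional hypothesis, $\|u_0-\id\|_{C^1}=O(\beta)$. Hypotheses and conclusions are preserved by this change of parameter, so we assume that $a+2b$ is constant.

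On a sufficiently thin strip $\eta=O(\alpha+\beta\alpha\omega_1)$, and the defect is $\eps=O(\eta)$. Under the additional hypothesis, $(\lambda,R(x,\cdot))$ is within $O(\beta)$ of its value for the unit circle, for which $\cJ$ is constant and $\cE=0$. In that case we can also take $\eps=O(\beta)$. Apply Proposition~\ref{prop:fix}, and put $u=U$ and $\hat r=z\circ U^{-1}$. We claim that
\begin{equation}\label{eq:gk}
\|g^{(k)}\|^*_0\le C_k\beta\omega_k,\qquad k\ge1.
\end{equation}

Regard $\lambda=\alpha e^{b(U(\theta))}$ and the window \eqref{eq:W} as functions of real $\theta$. Since $s\lambda^2$ is constant,
\begin{equation}\label{eq:ident}
\cJ(\lambda,W)\equiv\mathrm{const},\qquad \cE(\lambda,W)\equiv0.
\end{equation}
By \eqref{eq:RS} and \eqref{eq:omega}, we have $\partial_\tau^j(R,S)=O(1)$, and $\partial_x^i\partial_\tau^j(R,S)=O(\beta\omega_i)$ for $i\ge1$. The $j$th derivatives in $\theta$ of the four quantities $V,V',\tilde y,\tilde y'$ are $O(\|g^{(j)}\|^*_0)$, and $U^{(j)}=Pg^{(j-1)}$ for $j\ge2$.

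Assume \eqref{eq:gk} for the orders below $k$. The chain rule and \eqref{eq:omega} give $\partial_\theta^j\lambda=O(\beta\omega_j)$ for $1\le j\le k$, and $\partial_\theta^jW=O(\beta\omega_j)$ for $1\le j<k$. In $\partial_\theta^kW$, every term is $O(\beta\omega_k)$ except those in which all $k$ derivatives fall on one of the four quantities. By \eqref{eq:RSest}, the partial derivatives of \eqref{eq:W} in these quantities differ by $O(\eta)$ from those of $W_1$. Hence
\[
\partial_\theta^kW=W_1[g^{(k)}]+O\bigl(\eta\|g^{(k)}\|^*_0\bigr)+O_k(\beta\omega_k),
\]
where the first implied constant does not depend on $k$. Differentiating \eqref{eq:ident} $k$ times and using \eqref{eq:lin}, we get
\[
\|g^{(k)}\|^*_0\le C\eta\|g^{(k)}\|^*_0+C_k\beta\omega_k.
\]
The left side is finite since $g$ is analytic. This proves \eqref{eq:gk} once $C\eta\le\frac12$. In particular $U$ is tame.

Given $j$, choose an integer $k>\max(j,\mu)$. Since $Q/\xi^{k-j}$ acts boundedly,
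\[
\|y^{(j)}\|_0\le C\alpha^{k-j}\|g^{(k)}\|_0\le C_j\beta\alpha^{\mu-j}.
\]
Finally, $\hat r-r=\alpha^2(y\circ U^{-1})\nu$, with $\nu^{(j)}=O(\alpha^{-j})$ and $(U^{-1})^{(j)}=O(\alpha^{1-j})$ for $j\ge1$. The estimate follows.
\end{proof}

We also need analytic smoothing, as in \cite{KZ} (see \cite{Ze}). Let $\rho$ be an even Schwartz function whose Fourier transform has compact support and equals $1$ near $0$. For periodic $f$ and $0<\delta\le1$, the convolution $f_\delta=f*\delta^{-1}\rho(\cdot/\delta)$ is a trigonometric polynomial. For $0\le l\le m$ and all $j$,
\begin{equation}\label{eq:smoothing}
\|f_\delta-f\|_{C^l}\le C\delta^{m-l}\|f\|_{C^m},\qquad
\|f_\delta\|_{C^j}\le C_j\delta^{-\max(j-m,0)}\|f\|_{C^m}.
\end{equation}
For $m=2$ it is enough that the Fourier transform equal $1$ at $0$, so we may take $\rho\ge0$.

\section{Galerkin step and proof of the main theorem}\label{sec:analytic}

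The function $y$ in \eqref{eq:z} has no frequencies below $3/(4\alpha)$. To reach the sharp exponent, we push the error up to the frequency $1/\alpha-1$ by a linear step and then correct again.

\begin{prop}\label{prop:analytic}
Let $0\le\sigma'\le\sigma-D^{-1}$ and $\sigma\le D$, and put $\gamma=e^{-2\pi(\sigma-\sigma')/\alpha}$. Suppose $\|a\|_{\sigma,1},\|b\|_{\sigma,1}\le D$, and $r$ has defect at most $\eps\le D\alpha$ on $\T_\sigma$. If $\alpha$ is small in terms of $D$, there are an analytic table $\hat r$ and an analytic diffeomorphism $u$ with $E(\hat r\circ u)=0$ and
\[
\|\hat r-r\|_{\sigma'+\alpha}\le C\alpha^2\eps\gamma,\qquad \|u-\id\|_{C^1}\le C\eps,\qquad C=C(D).
\]
\end{prop}

\begin{proof}
We have $\eta=O(\alpha)$. Let $U,y,z$ and $\sigma_1=\sigma-O(\alpha)$ be given by Proposition~\ref{prop:fix}. Put $\sigma_2=\sigma'+K\alpha$, where $K=K(D)$ is fixed at the end. We use the Hardy norms
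\[
\|f\|_{H_\rho}^2=\sum_k|f_k|^2\cosh(4\pi k\rho),
\]
given by the mean of $|f|^2$ over the boundary of $\T_\rho$. They satisfy $\|f\|_{H_\rho}\le\|f\|_\rho$ and $\|pf\|_{H_\rho}\le\|p\|_\rho\|f\|_{H_\rho}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tail}
\|f\|_{\sigma_2}\le Ce^{-2\pi N(\sigma_1-\sigma_2)}\|f\|_{H_{\sigma_1}}\qquad\text{if $f_k=0$ for $|k|<N$}.
\end{equation}

\emph{Step 1: linearization at $z$.} Let $\zeta=r\circ U-z=-\alpha^2y\,(\nu\circ U)$. Applying \eqref{eq:tail} to $y$ with $N=3/(4\alpha)$, we have
\begin{equation}\label{eq:zeta}
\|\zeta\|^*_{\sigma_1}\le C\alpha^2\eps,\qquad \|\zeta\|_{\sigma_2}\le C\alpha^2\eps\gamma^{3/4}.
\end{equation}
The windows of $z$ are $W_*+O(\alpha)$, and adding a vector function $h$ to $z$ changes them by $O(\alpha^{-1}\|\dot h\|)$. So Lemma~\ref{lem:window}(1) gives, for $\rho\le\sigma_1$,
\begin{equation}\label{eq:DE}
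\|DE(z)h\|_\rho\le C\alpha\|\dot h\|_\rho,\qquad \|E(z+h)-DE(z)h\|_\rho\le C\|\dot h\|_\rho^2,
\end{equation}
the latter provided $\|\dot h\|_\rho\le\alpha/C$. Put $F=DE(z)\zeta$. By Lemma~\ref{lem:window}(3) and \eqref{eq:Jr}, the coefficient $L_{12}$ of $z$ is almost constant:
\[
L_{12}=\ell(1+p),\qquad \ell=3J_0/\alpha^2\asymp\alpha,\qquad \|p\|_{\sigma_1}\le C\alpha.
\]

\emph{Step 2: removing the low frequencies.} Let $\Pi$ be the projection onto the modes $0<|k|\le1/\alpha-1$. On its range, $\nabla$ and $\nabla^-$ have inverses of norm at most $1/(2\sin\pi\alpha)$ in every Hardy norm. By a Neumann series, the equation
\[
f+\Pi(pf)=-(\nabla^-)^{-1}\Pi F
\]
has a solution in the range of $\Pi$, with $\|f\|_{H_\rho}\le C\alpha^{-1}\|F\|_\rho$ for all $\rho\le\sigma_1$. Let $w=\ell^{-1}\nabla^{-1}f$. By \eqref{eq:ML} and $E(z)=0$,
\[
Z:=DE(z)(\zeta+w\dot z)=F+\nabla^-\bigl((1+p)f\bigr)=(1-\Pi)\bigl(F+\nabla^-(pf)\bigr).
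\]
The smallness of $p$ compensates for the factor $\alpha^{-1}$ in the bound for $f$. Thus $\|Z\|_{H_{\sigma_1}}\le C\|F\|_{\sigma_1}\le C\alpha^2\eps$. Also $Z$ has mean zero, because $E=J'$ for every curve. So $Z$ contains only modes with $|k|>1/\alpha-1$. If $Z_1$ is its primitive of mean zero, \eqref{eq:tail} gives
\begin{equation}\label{eq:Z}
\|Z_1\|^*_{\sigma_2}\le C\alpha^3\eps\gamma.
\end{equation}

\emph{Step 3: the second correction.} By \eqref{eq:zeta}, \eqref{eq:DE} and Cauchy's estimate, $\|F\|_{\sigma_2-\alpha}\le C\alpha^2\eps\gamma^{3/4}$. Since $w$ is a trigonometric polynomial of degree less than $1/\alpha$, the functions $w,w',w''$ are $O(\alpha^{-C}\eps\gamma^{3/4})$ on $\T_{\sigma_2-\alpha}$. Let
\[
r_2=r\circ U\circ(\id+w)=(z+\zeta)\circ(\id+w).
\]
On $\T_{\sigma_2-3\alpha}$, the difference $r_2-z-\zeta-w\dot z$ and its derivative are $O(\alpha^{-C}\eps^2\gamma^{3/2})$, by Taylor's formula and Cauchy's estimates. By \eqref{eq:DE},
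\[
E(r_2)=Z+O(\alpha^{-C}\eps^2\gamma^{3/2})
\]
on this strip. Since $U''=Pg'=O(1)$, the table $r_2$ still has $\eta=O(\alpha)$, and the mean of $J(r_2)$ is of order $\alpha^3$. As $\gamma^{1/2}$ is smaller than any power of $\alpha$, \eqref{eq:Z} shows that $r_2$ has defect $O(\eps\gamma)$ on $\T_{\sigma_2-3\alpha}$.

Proposition~\ref{prop:fix} now gives a table $z_2=r_2\circ U_2+O(\alpha^2\eps\gamma)$ on $\T_{\sigma_2-4\alpha}$ with $E(z_2)=0$. Let $u=U\circ(\id+w)\circ U_2$. On this strip $|u'-1|\le2C_0\eps\le2C_0D\alpha$ for small $\alpha$. Hence, if $K$ is large in terms of $D$, the inverse $u^{-1}$ maps $\T_{\sigma'+\alpha}$ into this strip. Take $\hat r=z_2\circ u^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The analytic case.} By \eqref{A2} and \eqref{eq:Jr}, $r$ has defect $O(\alpha)$ on $\T_\sigma$. Apply Proposition~\ref{prop:analytic} with a larger $D$.

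\emph{The smooth case.} Let $\mu=m-2$ and consider the smoothing $r_\delta$ with $\delta=\alpha/\beta$. Here $\beta=1$ if $m>2$. If $m=2$, then $\beta$ is a small constant and we use a kernel $\rho\ge0$.

For small $\delta$, the curve $r_\delta$ is a table with speed and curvature bounded below in terms of $D$. For $m>2$ this follows from \eqref{eq:smoothing} with $l=2$. For $m=2$ it follows from $C^1$ closeness and
\[
\det(\dot r_\delta,\ddot r_\delta)(x)=\int\rho(t)\det\bigl(\dot r_\delta(x),\ddot r(x-\delta t)\bigr)\,dt\ge D^{-4}-C\delta.
\]
The functions $a,b$ of $r_\delta$ are smooth functions of $(\dot r_\delta,\ddot r_\delta)$. By \eqref{eq:smoothing} they are tame, with constants depending only on $D,m$. The quantity $\beta\alpha\omega_1=\beta\alpha^{\min(\mu,1)}$ is small in both cases. So Proposition~\ref{prop:smooth} gives an analytic $r_\cau\in\cC_\alpha$ with $\|r_\cau-r_\delta\|_{C^j}\le C_j\alpha^{m-j}$ for all integers $j\ge0$. Interpolation and \eqref{eq:smoothing} finish the proof.
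\end{proof}

\begin{rmk}
The chords of the table $z$ in Proposition~\ref{prop:fix} envelop the curve $z+\tau\nabla z$, where $\tau=\det(\dot z,\nabla z)/\det(\nabla z,\nabla\dot z)$. This $\tau$ is a holomorphic function of $W$, equal to $\frac12$ at $W_*$. In both cases above $\alpha\partial_\theta W$ is small: by Cauchy's estimate in the first, and because it is $O(\beta\alpha\omega_1)$ in the second. Hence the velocity $\dot z+\tau\nabla\dot z+\tau'\nabla z$ of the envelope does not vanish. It is parallel to the chord, whose direction turns monotonically. So the envelope is an analytic strictly convex curve.
\end{rmk}

\section{Aubry--Mather-type obstruction and lower bounds}\label{sec:lower}

From now on $\alpha=1/q$. A \emph{configuration} is a nondecreasing sequence $(x_j)$ with $x_{j+q}=x_j+1$. Its perimeter is $\sum_{j=0}^{q-1}L(x_j,x_{j+1})$. For a table, $\partial_1\partial_2L(x,t)>0$ when $0<t-x<1$. If the speed and curvature lie between positive constants, this derivative is comparable to $\min(t-x,1-t+x)$. The next lemma is the classical Weierstrass calibration.

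\begin{lem}\label{lem:calib}
Let $z\in\cC_{1/q}$, and let $T(x)=u(u^{-1}(x)+\alpha)$. There are a constant $c_*$ and a function $\Phi$ with periodic derivative such that, for $0\le t-x\le1$,
\[
L(x,t)=c_*+\Phi(t)-\Phi(x)-H(x,t),
\]
\[
H(x,t)=\int_{T(x)}^t\int_x^{T^{-1}(t')}\partial_1\partial_2L(x',t')\,dx'\,dt'\ge0.
\]
In particular every orbit of $T$ has maximal perimeter, and $\Lambda_q$ is constant.
\end{lem}
\begin{proof}
Let $\Phi'(t)=\partial_2L(T^{-1}t,t)$ and $G(x,t)=\Phi(t)-\Phi(x)-L(x,t)$. Integrating $\partial_2G$ gives $G(x,t)-G(x,Tx)=H(x,t)$. The two integrals in $H$ have the same orientation, so $H\ge0$ and $G(x,Tx)=\min_tG(x,t)$. By the reflection law $\partial_1G(x,Tx)=0$. So this minimum has zero derivative in $x$, and is a constant $-c_*$.
\end{proof}

Next we show that a ripple of frequency $q$ destroys the caustic, and that no change of much smaller amplitude restores it. We compare configurations through their maximum and minimum, as in Aubry--Mather theory (\cite{AL}). The comparison is localized in order to allow ripples of amplitude comparable to $q^{-2}$.

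\begin{lem}\label{lem:ripple}
There is an absolute $\delta>0$ with the following property. Let $\alpha<\delta$ and $0<h\le\delta\alpha^2$. Let $z\in\cC_{1/q}$ have inner normal $\bn$, let its speed and $\dot\psi$ be within $\delta$ of $2\pi$, and let $|T(x)-x-\alpha|\le\delta\sqrt h$ for all $x$. If a table $\tilde z$ satisfies
\[
|\tilde z(x)-z(x)+h\cos(2\pi qx)\,\bn|\le\delta h\qquad\text{for all }x,
\]
then $\tilde z\notin\cC_{1/q}$.
\end{lem}

\begin{proof}
All constants in this proof are absolute. Write configurations as $x_j=(j+V_j)\alpha$ with $V$ of period $q$. Let $\tilde L$ and $\per(V)$ denote lengths and perimeters in $\tilde z$. Put $n_0=\alpha/\sqrt h\ge\delta^{-1/2}$.

Consider a side $(x,t)=(x_j,x_{j+1})$ with $V_j,V_{j+1}\in[0,\frac12]$, and let $d=V_{j+1}-V_j$. The corresponding chord of $z$, with unit vector $\be$, makes angles $\pi\alpha(1+d+O(\delta))$ with $z$ at both ends. Let $\zeta=\tilde z-z$, and let $\zeta_\bt$ be its tangential component. Then
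\begin{align*}
\tilde L-L&=\langle\be,\zeta(t)-\zeta(x)\rangle+O(h^2/\alpha)\\
&=\zeta_\bt(t)-\zeta_\bt(x)+\pi\alpha h\bigl(\cos2\pi V_j+\cos2\pi V_{j+1}+O(\delta+|d|)\bigr).
\end{align*}
Here $|d|\le\sqrt\delta\,(1+n_0^2d^2)$. In the formula for $H$ we have $\partial_1\partial_2L\asymp\alpha$, so the assumption on $T$ gives
\[
cn_0^2d^2-C\delta\le H/(\alpha h)\le Cn_0^2d^2+C\delta.
\]
Thus, after removing $c_*$ and the telescoping terms, $-\tilde L/(\pi\alpha h)$ equals
\begin{equation}\label{eq:side}
e_j-\cos2\pi V_j-\cos2\pi V_{j+1},\qquad cn_0^2d^2-C\sqrt\delta\le e_j\le Cn_0^2d^2+C\sqrt\delta,
\end{equation}
where $e_j$ depends only on $(x_j,x_{j+1})$.

Suppose $\tilde z\in\cC_{1/q}$. Along its family of orbits, $\max_jV_j$ varies continuously and takes all real values. Choose an orbit $V$ with $\max_jV_j=V_{j_0}=\frac12$. It has maximal perimeter by Lemma~\ref{lem:calib}. For a constant $K\ge4$ put
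\[
n=\lceil Kn_0\rceil,\qquad Y_j=\min\Bigl(\frac{\operatorname{dist}(j,j_0+q\Z)}{2n},\frac12\Bigr),\qquad Z=\max(V,Y).
\]
Since $\partial_1\partial_2\tilde L>0$,
\[
\per(\max(V,Y))+\per(\min(V,Y))\ge\per(V)+\per(Y).
\]
As $V$ is maximal, $\per(Z)\ge\per(Y)$. We have $0\le Y\le Z\le\frac12$, and $Y,Z$ share all but at most $\min(2n,q)$ sides. Applying \eqref{eq:side} to the remaining sides, we get
\begin{multline}\label{eq:compare}
n_0^2\sum_j(Z_{j+1}-Z_j)^2+\sum_j(\cos2\pi Y_j-\cos2\pi Z_j)\\
\le C(K^{-2}+\sqrt\delta)\min(2n,q).
\end{multline}
The sums are over one period, and all their terms are nonnegative.

Let $k=\lfloor\min(n_0,q)\rfloor$, so that $\min(2n,q)\le8Kk$. For $j_0\le j<j_0+k$ we have $Y_j\le\frac18$. If $Z_j\ge\frac14$ for all these $j$, the second sum in \eqref{eq:compare} is at least $k/2$. Otherwise $Z$ drops from $\frac12$ to below $\frac14$ in fewer than $k$ steps, and the first term is at least $n_0^2/(16k)\ge k/16$. In both cases
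\[
\tfrac1{16}\le8C(K^{-1}+K\sqrt\delta).
\]
This is false if $K$ is chosen large and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $z_0(x)=(\cos2\pi x,\sin2\pi x)$ and
\[
r=(1+h\cos2\pi qx)\,z_0.
\]
Below $\delta_1>0$ is a small constant, and implied constants do not depend on it. In each case we suppose that $\tilde r=r+f\in\cC_{1/q}$ with $f$ small. We find a table $\hat r\in\cC_{1/q}$ within $O(\delta_1h)$ of $z_0+f$, and use it as the reference table in Lemma~\ref{lem:ripple}.

\emph{The smooth case.} Take $h=\delta_1q^{-m}$. Then $r$ satisfies \eqref{A1} with $D$ independent of $q$. Suppose $\|f\|_{C^l}\le\delta_1hq^l$. By \eqref{eq:smoothing},
\[
\|f-f_\alpha\|_0=O(\delta_1h),\qquad \|f_\alpha\|_{C^j}=O(\delta_1hq^{\max(j,l)}).
\]
So $z_0+f_\alpha$ satisfies all the hypotheses of Proposition~\ref{prop:smooth}, including the additional one, with
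\[
\mu=\max(l-2,0),\qquad \beta=\delta_1hq^{\mu+2}\le\delta_1^2.
\]
We obtain $\hat r$ and $u$ with $\hat r=z_0+f+O(\delta_1h)$ and $\|\hat r-z_0\|_{C^2}+\|u-\id\|_{C^1}=O(\beta)$. If $\bn$ is the inner normal of $\hat r$, then
\begin{equation}\label{eq:ref}
\tilde r=\hat r-h\cos(2\pi qx)\,\bn+O(\delta_1h).
\end{equation}

If $m\ge3$, then $\mu+2\le m-1$, so $\beta\le\delta_1^2\alpha$ and $\cos2\pi qu(x)=\cos2\pi qx+O(\delta_1)$. Lemma~\ref{lem:ripple} applies to $z=\hat r\circ u$ and $\tilde z=\tilde r\circ u$, with $T(x)=x+\alpha$.

If $m<3$, then $\mu=0$, and the map $T$ of $\hat r$ satisfies
\[
T(x)-x-\alpha=O(\alpha\beta)=O(\delta_1h/\alpha)=O(\delta_1\sqrt h).
\]
The lemma applies to $z=\hat r$ and $\tilde z=\tilde r$.

In both cases we have a contradiction for small $\delta_1$. This proves (2) with $c=\delta_1^2$.

\emph{The analytic case.} Take $h=q^{-3}e^{-2\pi\sigma q}$. On $\T_{\sigma+\alpha}$, the $j$th derivative of $h\cos2\pi qx$ is $O(\alpha^{3-j})$. Hence $a,b=\log2\pi+O(\alpha)$ and $\dot a,\dot b=O(1)$ there. Since $a,b$ have period $\alpha$, the Lazutkin coordinate satisfies $u_0^{-1}=\id+O(\alpha^2)$ on this strip. It follows that $r\circ u_0$ satisfies \eqref{A2} with an absolute $D$. This is the required table.

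Indeed, suppose a table of $\cC_{1/q}$ is within $\delta_1he^{2\pi\sigma'q}$ of it in the norm $\|\cdot\|_{\sigma'}$. Composing with $u_0^{-1}$, we get $\tilde r=r+f\in\cC_{1/q}$. If $\sigma'=0$, then $\|f\|_0\le\delta_1h$, contradicting Lemma~\ref{lem:ripple} with $z=z_0$.

If $\sigma'>0$, then $\|f\|_{\sigma'-\alpha}\le\delta_1he^{2\pi\sigma'q}$. By Cauchy's estimate and Lemma~\ref{lem:window}(1), used in the frames of $z_0$, the table $z_0+f$ has defect at most
\[
\eps=C\alpha^{-2}\delta_1he^{2\pi\sigma'q}
\]
on $\T_{\sigma'-2\alpha}$. This number is exponentially small. Proposition~\ref{prop:analytic}, with the widths $\sigma'-2\alpha$ and $0$, gives $\hat r$ and $u$ with $\|\hat r-z_0-f\|_\alpha=O(\delta_1h)$. Both $\|\hat r-z_0\|_{C^2}$ and $\|u-\id\|_{C^1}$ are exponentially small. So \eqref{eq:ref} holds, and we conclude as in the case $m\ge3$.
\end{proof}

\section{The distance from a fixed table}\label{sec:exact}

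Following \cite{KZ}, let $[f]=\frac1q\sum_{j=1}^qf(\cdot+j\alpha)$ be the resonant part of $f$, and let $\{f\}=f-[f]$. The polygon with vertices $z(\theta+j\alpha)$ has perimeter
\[
\cP(z)=[\,|\nabla z|/\alpha\,],\qquad\text{and}\qquad \cP(z)'=q[E(z)].
\]
All tables in this section have speed and curvature between fixed positive constants. Since $\nabla z/\alpha$ is an average of translates of $\dot z$, the maps $E,\cP\colon C^{k+1}\to C^k$ are smooth near such tables. On bounded sets their derivatives are bounded uniformly in $q$.

We also use the inverse of $\cM=\nabla^-L_{12}\nabla$ on the functions with $[f]=0$, found in \cite[Section 3]{KZ}. On this space $\nabla^{-1}f=\frac1q\sum_{j=1}^{q-1}jf(\cdot+j\alpha)$, and
\[
\cM^{-1}f=\nabla^{-1}\Bigl(\frac1{L_{12}}\Bigl(f_1-\frac{[f_1/L_{12}]}{[1/L_{12}]}\Bigr)\Bigr),\qquad f_1=(\nabla^-)^{-1}f.
\]
If the table is bounded in $C^{k+2}$, then $L_{12}/\alpha$ is bounded below and bounded in $C^k$. Hence
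\begin{equation}\label{eq:Minv}
\|\cM^{-1}f\|_{C^k}\le Cq^3\|f\|_{C^k}.
\end{equation}

\begin{lem}\label{lem:loop}
If $E(z)=0$, then the function $\Lambda_q$ of any other table $\tilde z$ satisfies
\[
0\le\Lambda_q-\cP(\tilde z)\le Cq^4\|\tilde z-z\|_{C^1}^2.
\]
\end{lem}
\begin{proof}
The first inequality holds by definition. Lemma~\ref{lem:calib} for $z$, with $T(x)=x+\alpha$, gives
\[
H(x,t)\ge c\int_\alpha^{t-x}(t-x-v)\min(v,1-v)\,dv\ge c'\alpha(t-x-\alpha)^2.
\]
Take a configuration with $x_0=\theta$, and let $d=\max_j|x_j-\theta-j\alpha|$. By the Cauchy--Schwarz inequality, its perimeter in $z$ is at most $\cP(z)(\theta)-c'\alpha^2d^2$.

Let $\beta=\|\tilde z-z\|_{C^1}$. The unit vectors of corresponding chords of $z$ and $\tilde z$ differ by $O(\beta)$. So the difference of the two perimeters has partial derivatives $O(\beta)$ in the $x_j$. The perimeter in $\tilde z$ is therefore at most
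\[
\cP(\tilde z)(\theta)-c'\alpha^2d^2+Cq\beta d\le\cP(\tilde z)(\theta)+C'q^4\beta^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\emph{The lower bound.} Let an arbitrary $\tilde r\in\cC_{1/q}$ be at Hausdorff distance $d$ from $r$. If finitely many points are each moved by at most $d$, the support function of their convex hull changes by at most $d$. By Cauchy's formula its perimeter changes by at most $2\pi d$. So the functions $\Lambda_q$ of the two tables, evaluated at boundary points at most $d$ apart, differ by at most $2\pi d$. That of $\tilde r$ is constant by Lemma~\ref{lem:calib}. Hence $\Delta_q\le4\pi d$.

\emph{A parameter adapted to $q$.} Take $r_\cau$ and the tame diffeomorphism $u$ from the proof of Theorem~\ref{thm:main}(2), with $m=200$. Then $r_1=r\circ u$ is bounded in $C^{110}$, and is within $O(q^{-90})$ of $r_\cau\circ u$ in that norm. So $\|E(r_1)\|_{C^{109}}=O(q^{-90})$.

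On the space of $w\in C^{101}$ with $[w]=0$, consider the map
\[
w\longmapsto\bigl\{E(r_1\circ(\id+w))/(1+w')\bigr\}.
\]
It involves no derivative of $w$, as we saw in the proof of Lemma~\ref{lem:ML}. On the ball of radius $q^{-2}$ it is twice differentiable, with second derivative $O(q^2)$. Its value at $0$ is $O(q^{-90})$, and its derivative at $0$ is $\cM+O(q^{-90})$. By \eqref{eq:Minv} and the contraction principle, it has a zero $w=O(q^{-87})$.

Put $r_2=r_1\circ(\id+w)$. The function $E(r_2)/(1+w')$ has period $\alpha$, and $[w']=0$. Therefore
\begin{equation}\label{eq:LS}
E(r_2)=(1+w')[E(r_2)]=(1+w')\,\cP(r_2)'/q.
\end{equation}
Let $\delta=\max\cP(r_2)-\min\cP(r_2)$, so that $\delta=O(q^{-86})$. If $\delta=0$, then $r\in\cC_{1/q}$ and $d_q=\Delta_q=0$. Assume $\delta>0$.

Subtract a constant from $\cP(r_2)$ to get a function $f$ with $\|f\|_0=\delta/2$. It is bounded in $C^{100}$. Interpolation and \eqref{eq:LS} give
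\[
\|f\|_{C^{10}}=O(\delta^{0.9}),\qquad \|E(r_2)\|_{C^9}=O(\delta^{0.9}).
\]
By Corollary~\ref{cor:fix}, $r_2$ is within $O(q^3\delta^{0.9})$ in $C^1$ of a table $z$ with $E(z)=0$. Lemma~\ref{lem:loop} then gives
\begin{equation}\label{eq:Delta}
\Delta_q=\delta+O(q^{10}\delta^{1.8})=\delta\,(1+O(q^{-2})).
\end{equation}

\emph{The upper bound.} Let $n$ have period $\alpha$, and let $\bn$ be the inner normal of $r_2$. The first variation of the perimeter (the Melnikov potential, cf.\ \cite{RR}) is
\[
D\cP(r_2)(n\bn)=-n\Sigma,\qquad \Sigma=q\,[\langle\be-\be^-,\bn\rangle].
\]
Here $\Sigma$ is the sum of the sines of the $2q$ angles between the polygon and the curve. These angles are $O(1/q)$ and add up to $2\pi$, so $\Sigma=2\pi+O(q^{-2})$. Also $\Sigma$ is bounded in $C^{10}$. Take $n=f/\Sigma$ and $r_3=r_2+n\bn$. Then
\[
\|n\|_0\le(1+Cq^{-2})\frac{\delta}{4\pi},\qquad \|n\|_{C^{10}}=O(\delta^{0.9}).
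\]
By Taylor's formula, $\cP(r_3)$ is constant up to $O(\delta^{1.8})$ in $C^9$. Hence $[E(r_3)]=O(\delta^{1.8})$, while $\|E(r_3)\|_{C^9}=O(\delta^{0.9})$.

Let $w_1=-\cM^{-1}\{E(r_3)\}$, with $\cM$ computed for $r_3$. By \eqref{eq:Minv}, $\|w_1\|_{C^8}=O(q^3\delta^{0.9})$. By \eqref{eq:ML}, the reparametrized table $r_4=r_3\circ(\id+w_1)$ has $\|E(r_4)\|_0=O(q^6\delta^{1.8})$. Corollary~\ref{cor:fix} gives a table of $\cC_{1/q}$ within $O(q^9\delta^{1.8})$ of $r_4$. Therefore
\[
d_q\le\|n\|_0+O(q^9\delta^{1.8})\le(1+Cq^{-2})\frac{\delta}{4\pi},
\]
and \eqref{eq:Delta} completes the proof.
\end{proof}

\appendix

\section{Expansion at the parabola}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Write $W=(X,Y)$. For $0\le t\le1$ put $\bar X(t)=\int_{t-1}^tX$, $\bar Y(t)=\int_{t-1}^tY$ and $p=\bar Y/\bar X$. The chord from $z(\theta+\alpha(t-1))$ to $z(\theta+\alpha t)$ has coordinates $\alpha(\bar X,\bar Y)$ and length $\alpha s\bar X\sqrt{1+\lambda^2p^2}$. The scalar product of its unit vector with $\dot z(\theta+\alpha t')$ is
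\[
s\,\frac{X(t')+\lambda^2p(t)Y(t')}{\sqrt{1+\lambda^2p(t)^2}}.
\]
Thus $J/(\alpha s)$ and $E/s$ are holomorphic functions of $(\lambda^2,W)$ near $(0,W_*)$, and both vanish at $\lambda=0$. Dividing by $\lambda^2/12$ defines $\cJ$ and $\cE$. At $\lambda=0$ we find
\begin{align*}
\tfrac1{12}\cJ&=\tfrac12p(1)^2\bar X(1)-\int_0^1\bigl(pY-\tfrac12p^2X\bigr)\,dt,\\
\tfrac1{12}\cE&=\bigl(p(1)-p(0)\bigr)\Bigl(\tfrac12\bigl(p(1)+p(0)\bigr)X(0)-Y(0)\Bigr).
\end{align*}
At $W_*$ we have $p=t-\frac12$, which gives $\cJ=1$ and $\cE=0$. This proves (1).

In the direction $W_1=(X_1,Y_1)=(V',(tV)'+y')$, the variation of $p$ is
\[
p_1(t)=\tfrac12\bigl(V(t)+V(t-1)\bigr)+y(t)-y(t-1).
\]
The variation of $\cE/12$ is $\frac12(p_1(1)+p_1(0))-y'(0)$, as stated. That of $\cJ/12$ is
\[
\tfrac12p_1(1)-\tfrac12\int_0^1p_1\,dt+\int_0^1\Bigl(\bigl(\tfrac18+\tfrac12(t-\tfrac12)^2\bigr)X_1-(t-\tfrac12)Y_1\Bigr)dt.
\]
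After integration by parts, the terms in $y$ add up to $\frac12\int_{-1}^1y-y(0)$. The terms in $V$ add up to
\[
\tfrac14\Bigl(\int_0^1V-\int_{-1}^0V\Bigr)=\tfrac14\int_{-1}^1(1-|t|)V'\,dt.
\]
This proves (2).

For (3), the vectors $\dot z$, $\nabla z/\alpha$, $\dot z^+$ have coordinates $(1,0)$, $(1,\frac12)$, $(1,1)$ up to $O(\delta)$. The determinant of two vectors is $s^2\lambda$ times the determinant of their coordinates, and $|\nabla z|=\alpha s(1+O(\delta))$. Both formulas follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} S.~Aubry and P.~Y.~Le Daeron, \emph{The discrete Frenkel--Kontorova model and its extensions I}, Physica D 8 (1983), 381--422.

\bibitem{BZ} Y.~Baryshnikov and V.~Zharnitsky, \emph{Sub-Riemannian geometry and periodic orbits in classical billiards}, Math. Res. Lett. 13 (2006), 587--598.

\bibitem{FS} C.~Fierobe and A.~Sorrentino, \emph{On the existence of periodic invariant curves for analytic families of twist maps and billiards}, Rev. Mat. Iberoam., doi:10.4171/RMI/1595.

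\bibitem{KZ} V.~Kaloshin and K.~Zhang, \emph{Density of convex billiards with rational caustics}, Nonlinearity 31 (2018), 5214--5234. Statements are quoted from arXiv:1706.07968.

\bibitem{Laz} V.~F.~Lazutkin, \emph{The existence of caustics for a billiard problem in a convex domain}, Math. USSR Izv. 7 (1973), 185--214.

\bibitem{LM} M.~Levi and J.~Moser, \emph{A Lagrangian proof of the invariant curve theorem for twist mappings}, Proc. Sympos. Pure Math. 69 (2001), 733--746.

\bibitem{MRT1} P.~Mart\'in, R.~Ram\'irez-Ros and A.~Tamarit-Sariol, \emph{On the length and area spectrum of analytic convex domains}, Nonlinearity 29 (2016), 198--231.

\bibitem{MRT2} P.~Mart\'in, R.~Ram\'irez-Ros and A.~Tamarit-Sariol, \emph{Exponentially small asymptotic formulas for the length spectrum in some billiard tables}, Exp. Math. 25 (2016), 416--440.

\bibitem{Ma} J.~N.~Mather, \emph{A criterion for the non-existence of invariant circles}, Publ. Math. IH\'ES 63 (1986), 153--204.

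\bibitem{RR} R.~Ram\'irez-Ros, \emph{Break-up of resonant invariant curves in billiards and dual billiards associated to perturbed circular tables}, Physica D 214 (2006), 78--87.

\bibitem{Ze} E.~Zehnder, \emph{Generalized implicit function theorems with applications to some small divisor problems I}, Comm. Pure Appl. Math. 28 (1975), 91--140.

\end{thebibliography}

\end{document}
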